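# Boundary components of central streams: a short proof by cutting a cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higuchi proved that each boundary component of a central stream with two segments, of slopes $\lambda<1/2<\lambda'$, specializes to the central stream of an adjacent Newton polygon. We give a short proof that needs no classification of the boundary components. Its main step is that a periodic function with positive mean and one negative value must change sign. A separate argument with lines in the plane extends the proof to all Newton polygons and gives a closed-form classification of the components.

## 1. Introduction

Fix an algebraically closed field $k$ of characteristic $p$ and integers $h=c+d$. A *Newton polygon* is a lower convex polygon from $(0,0)$ to $(h,d)$ with integral break points and slopes in $[0,1]$. Its *segments* are the primitive vectors $\rho_j=(h_j,d_j)$ that compose it. In the notation of [H1], $(m_j,n_j)=(h_j-d_j,d_j)$.

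Let $\Lambda(\xi)$ be the set of lattice points on or above $\xi$. Write $\zeta\preceq\xi$ if $\Lambda(\zeta)\subseteq\Lambda(\xi)$. A strict relation $\zeta\prec\xi$ is *saturated* if no polygon lies strictly between the two.

The $p$-kernels of $p$-divisible groups of height $h$ and dimension $d$ are classified by their *type*, an element of
$$ {}^JW=\{w\in S_h : w^{-1}\text{ is increasing on }[1,c]\text{ and on }[c+1,h]\}. $$
Write $w'\subset w$ if some $\mathrm{BT}_1$ over a discrete valuation ring of characteristic $p$ has generic type $w$ and special type $w'$. If moreover $\ell(w')=\ell(w)-1$, then $w'$ is a *generic specialization* of $w$. Let $w_\xi$ be the type of Oort's minimal $p$-divisible group $H(\xi)$. Its generic specializations are the boundary components of the central stream of $\xi$.

### Known results

**Theorem (Higuchi [H1, Theorem 1.3]).** *Let $\xi$ have two segments, of slopes $\lambda<1/2<\lambda'$. For every generic specialization $w$ of $w_\xi$ there is a saturated $\zeta\prec\xi$ with $w_\zeta\subset w$.*

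The proof in [H1] first classifies the generic specializations by analysing a sorting algorithm on binary sequences (§§3–4). It then constructs a further specialization, in five cases, and inducts on the height (§5).

The statement for arbitrary $\xi$ is Conjecture 1.4 of [H1]. Higuchi later classified the boundary components for all $\xi$ in [H2], by reduction to the case above. The thesis [H3, Chapters 4–6] treats their Newton polygons by the same route. I know of no proof that avoids this base case.

### What is new

For a break point $Q$ of $\xi$, let $\xi_Q$ be the lower convex hull of $\Lambda(\xi)\setminus\{Q\}$. Since $Q$ is an extreme point, $\Lambda(\xi_Q)=\Lambda(\xi)\setminus\{Q\}$. Hence $\xi_Q\prec\xi$ is saturated.

**Theorem A.** *Let $\xi$ be any Newton polygon and $w$ a generic specialization of $w_\xi$. There is a break point $Q$ of $\xi$ such that $\zeta=\xi_Q$ satisfies $w_\zeta\subset w$. Moreover, $\zeta$ is the generic Newton polygon of the $p$-divisible groups of type $w$.*

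The contribution is the proof, and I claim no priority for the saturation statement. Section 3 proves Theorem A for any two segments of different slopes, and so contains the whole proof of Higuchi's theorem. Section 4 supplies the one extra fact needed for general $\xi$. It also gives a lattice-point criterion, Theorem B, in place of the algorithmic classification of [H1, Theorem 4.1] and [H2]. No result of [H1–H3] is assumed.

Theorem 1.1 of [H1] paraphrases the theorem above in terms of $p$-divisible groups. It must be read at the generic point of a boundary component. Section 5 proves it in that form and shows that it is false at arbitrary points.

## 2. Standard facts

Let $\mathcal O=W(k)$, with Frobenius $\sigma$. Let $e_1,\dots,e_h$ be the standard basis of $\mathcal O^h$. Define $e_x\in\mathcal O[1/p]^h$ for all $x\in\mathbb Z$ by $e_{x-h}=pe_x$, and put $\tau e_x=e_{x+d}$. For $g\in K=\mathrm{GL}_h(\mathcal O)$, let
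$$M_g=(\mathcal O^h,\ V^{-1}=\tau g\sigma,\ F=pV^{-1}).$$
Every covariant Dieudonné module of height $h$ and dimension $d$ has this form. Its Newton polygon $\mathrm{NP}(M_g)$ has the slopes of $V$. Its type depends only on the reduction $\bar g\in G=\mathrm{GL}_h(k)$. Let $G_w\subseteq G$ be the locus of type $w$. We regard permutations as matrices, so that every $v\in S_h$ has a type.

A change of basis $a\in K\cap\tau K\tau^{-1}$ replaces $g$ by $(\tau^{-1}a\tau)\,g\,\sigma(a)^{-1}$. Modulo $p$, this is the action $(x,y)\cdot\bar g=x\bar gy^{-1}$ of the connected group
$$E=\left\{\left(\begin{pmatrix}\alpha&*\\0&\beta\end{pmatrix},\begin{pmatrix}\sigma\beta&*\\0&\sigma\alpha\end{pmatrix}\right):\alpha\in \mathrm{GL}_c,\ \beta\in \mathrm{GL}_d\right\}.$$
Let $P\subseteq G$ be the first projection of $E$, and let $B$ be the upper triangular subgroup. The preimage $I\subset K$ of $B$ is normalized by $\tau$, so a change of basis in $I$ preserves the double coset $B\bar gB$. For $u\in S_c\times S_d$ put $\theta(u)=\tau u\tau^{-1}$. Then $(u,\theta(u))\in E$ and $\ell(\theta(u))=\ell(u)$.

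Besides the Dieudonné–Manin classification and the Bruhat decomposition, Section 3 uses three facts.

**(F1) Ekedahl–Oort strata** ([PWZ, Theorems 1.3–1.5]; see [MW, VW] for the dictionary with $\mathrm{BT}_1$'s). The set $G_w$ is the $E$-orbit of $w$. It contains $BwB$ and has dimension $\dim P+\ell(w)$. With $\le$ the Bruhat order,
$$w'\subset w\iff G_{w'}\subseteq\overline{G_w}\iff uw'\theta(u)^{-1}\le w\ \text{ for some }u\in S_c\times S_d .$$

**(F2) Minimality** [O1, 1.2]. Every $p$-divisible group of type $w_\xi$ over an algebraically closed field is isomorphic to $H(\xi)$.

**(F3) Semicontinuity** [Ka, 2.3.1]. In a family of $F$-crystals, the locus $\mathrm{NP}\preceq\eta$ is closed.

In Witt coordinates, the preimage of $G_w$ in $K$ is the irreducible scheme $K_w=G_w\times\mathbb A^\infty$, with closure $\overline{G_w}\times\mathbb A^\infty$. Apply (F3) to the family $M_g$ over the perfection of this closure. We obtain the *generic Newton polygon* $\nu(w)$. It is attained on a dense open subset of $K_w$, and
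$$\mathrm{NP}(M)\preceq\nu(w)\quad\text{whenever }\mathrm{type}(M)\subset w. \tag{1}$$

**Cycles.** Extend $v\in S_h$ to $\mathbb Z$ by $v(x+h)=v(x)+h$. It then preserves the *level* $L(x)=\lceil x/h\rceil$. Put $f_v(x)=v(x)+d$, so that $V^{-1}e_x=e_{f_v(x)}$ in $M_v[1/p]$.

A *cycle* of $f_v$ is an orbit of the group generated by $f_v$ and $x\mapsto x+h$. If a cycle consists of $r$ residue classes, then $f_v^r(x)=x+sh$ on it for some $s$. We call $(r,s)$ its *vector*. The cycle gives an isoclinic summand of $M_v$ of height $r$ and dimension $s$. So $\mathrm{NP}(M_v)$ is obtained by arranging the vectors in order of slope. In particular,
$$\text{the sum of the vectors of any set of cycles of }f_v\text{ lies in }\Lambda(\mathrm{NP}(M_v)). \tag{2}$$

An *inversion* of $v$ is a pair $a<b$ in $[1,h]$ with $v(a)>v(b)$. For such a pair, $v\cdot(a\ b)<v$.

## 3. The proof

We begin with three preparatory lemmas. The first is the usual description of $w_\xi$.

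**Lemma 1.** *The cycles $A_j$ of $f=f_{w_\xi}$ correspond to the segments $(h_j,d_j)$ of $\xi$. There are increasing bijections $A_j\to\mathbb Z$ under which $x+h$, $f(x)$ and $L(x)$ become $x+h_j$, $x+d_j$ and $\lceil x/h_j\rceil$.*

*Proof.* By definition, the $j$-th summand of the Dieudonné module of $H(\xi)$ is described by vectors $e_x$, indexed by a copy $A_j$ of $\mathbb Z$, with $pe_x=e_{x-h_j}$ and $Ve_x=e_{x-d_j}$. Define $f$ and $L$ on $\bigsqcup A_j$ by the stated formulas. Order this set lexicographically by $(L(x),L(f^{-1}x),L(f^{-2}x),\dots)$, breaking ties by $(j,x)$. This induces the usual order on each $A_j$, and $f^{-1}$ is increasing on each level.

Identify the ordered set with $\mathbb Z$ so that level $1$ is $[1,h]$. The shifts by $h_j$ become the shift by $h$. Exactly $d$ elements of level $1$ have $f$-preimage of level $0$, and they come first. Hence $f[1,h]=[d+1,d+h]$. Thus $f=f_w$ with $w\in{}^JW$, and $M_w$ is the module of $H(\xi)$. ∎

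Consequently every inversion of $w_\xi$ joins two different cycles, and
$$\text{for }x\in A_j,\quad f^r(x)-x-sh\ \text{ has the sign of }\ rd_j-sh_j. \tag{3}$$

**Lemma 2.** *Let $w$ be a generic specialization of $w_\xi$. There is an inversion $(a,b)$ of $w_\xi$ such that $v=w_\xi\cdot(a\ b)$ has type $w$, and every $v'\le v$ has type $\subset w$.*

*Proof.* The first half follows [H1, Lemma 2.7]. By (F1), some $v=uw\theta(u)^{-1}$ satisfies $v\le w_\xi$. It has type $w$, so $v\ne w_\xi$. Also $\ell(v)\ge\ell(uw)-\ell(\theta(u))=\ell(w)$. Hence $\ell(v)=\ell(w)=\ell(w_\xi)-1$, and $v=w_\xi\cdot(a\ b)$ for an inversion $(a,b)$.

The cell $BvB$ has dimension $\dim B+\ell(v)$. It is stable under $E\cap(B\times B)$, which has codimension $\dim P-\dim B$ in $E$. Therefore
$$\dim (E\cdot BvB)\le\dim P+\ell(v)=\dim G_w .$$
The set $E\cdot BvB$ is irreducible and contains $G_w$, so it lies in $\overline{G_w}$. Every $v'\le v$ lies in $\overline{BvB}$, hence in $\overline{G_w}$. ∎

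The next lemma is due to Harashita [Ha] and Viehmann [V, Theorem 1.5]. We include a proof, following Viehmann's idea of contracting by a torus.

**Lemma 3.** *If a Dieudonné module $M$ has type $w$ and Newton polygon $\eta$, then $w_\eta\subset w$.*

*Proof.* We induct on the number of segments of $\eta$. If there is only one, then $w_\eta=1\le w$. Otherwise let $M'$ be the intersection of $M$ with a proper nonzero subisocrystal.

Write $M=M_g$ with $\bar g\in BwB$. Every subspace of $k^h$ is a $B$-translate of a coordinate subspace. After a change of basis in $I$, we may therefore assume that $M'$ is spanned by the $e_i$ with $i$ in some set $S\subset[1,h]$. Then $\tau g$ is block triangular.

For $t\in k$, define $g_t$ by multiplying the off-diagonal block of $\tau g$ by the Teichmüller lift $[t]$. Then $g_t$ is integral and $\det g_t=\det g$, so $g_t\in K$. For $t\neq0$ we have $g_t=(\tau^{-1}\chi\tau)g\chi^{-1}$, where $\chi$ is diagonal with entries $[t]$ on $S$ and $1$ elsewhere. So $\bar g_t\in BwB$ for $t\ne0$, and $\bar g_0\in\overline{G_w}$.

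Thus $M_{g_0}=M'\oplus M/M'$ has type $\subset w$. Apply the induction hypothesis to both summands. This suffices, because $\subset$ is transitive and is preserved by adding a fixed direct summand. ∎

Here is the main step. Call two distinct slopes of $\xi$ *consecutive* if no slope of $\xi$ lies strictly between them.

**Proposition 4.** *Let $v=w_\xi\cdot(a_1\ a_2)$, where $a_1,a_2\in[1,h]$ lie in cycles of $f=f_{w_\xi}$ with consecutive slopes. Let $Q$ be the break point between these slopes. Then every $R\in\Lambda(\xi)\setminus\{Q\}$ lies in $\Lambda(\mathrm{NP}(M_{v'}))$ for some $v'\le v$.*

*Proof.* Number the cycles so that $a_i\in A_i$ and $d_1/h_1<d_2/h_2$. Put $\pi=f_v$. Then
$$\pi^j(a_2)=f^j(a_1)\quad(1\le j\le h_1),\qquad \pi^j(a_1)=f^j(a_2)\quad(1\le j\le h_2). \tag{4}$$
So $Z=A_1\cup A_2$ is a single cycle of $\pi$, with vector $(H,D)=\rho_1+\rho_2$. The other cycles are unchanged. Hence $\mathrm{NP}(M_v)$ is $\xi$ with the corner at $Q$ replaced by the chord from $Q-\rho_1$ to $Q+\rho_2$.

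Since $\rho_1$ and $\rho_2$ are primitive, $v'=v$ works unless $R$ is interior to the triangle cut off by this chord. In that case $R=Q-\rho_1+(r,s)$, with $0<r<H$ and
$$rD>sH,\qquad rd_1<sh_1,\qquad (H-r)d_2>(D-s)h_2. \tag{5}$$

Consider the $h$-periodic function
$$\delta(x)=\pi^r(x)-x-sh\qquad(x\in Z).$$
It never vanishes, because $0<r<H$. It takes a positive value, because
$$\sum_{j=0}^{H-1}\delta(\pi^jx)=(rD-sH)h>0 .$$
It also takes a negative value, by (3), (4) and (5):

- If $r<h_1$, take $x=f(a_1)$. Then $\pi^r(x)=f^r(x)<x+sh$.
- If $r=h_1$, then $s>d_1$, and $\delta(a_2)=a_1-a_2+(d_1-s)h<0$.
- If $r>h_1$, put $x_0=f(a_2)$ and take $x=\pi^{H-r}(x_0)=f^{H-r}(x_0)$. Then $x>x_0+(D-s)h=\pi^r(x)-sh$.

Going round the cycle, we find $x$ with $\delta(x)>0>\delta(\pi x)$. Put $y=\pi^r(x)-sh$. The two inequalities say that $x<y$ and $v(x)>v(y)$. Since $v$ preserves levels, $x$ and $y$ have the same level, which we may take to be $1$. So $(x,y)$ is an inversion, and $v'=v\cdot(x\ y)<v$.

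This transposition cuts $Z$ into two cycles of $f_{v'}$. One of them is
$$y\mapsto\pi (x)\mapsto\cdots\mapsto\pi^r(x)=y+sh,$$
with vector $(r,s)$. The cycles for the part of $\xi$ to the left of $Q-\rho_1$ are untouched. Their vectors, together with $(r,s)$, add up to $R$. Now apply (2). ∎

**Proof of Theorem A.** Let $\zeta=\nu(w)$. Lemma 3 gives $w_\zeta\subset w$. In particular $\ell(w_\zeta)<\ell(w_\xi)$, so $\zeta\ne\xi$. By (1) and (F2), $\zeta\preceq\nu(w_\xi)=\xi$.

Take $v=w_\xi\cdot(a\ b)$ from Lemma 2. The cycles containing $a$ and $b$ have consecutive slopes. This is automatic when $\xi$ consists of two segments of different slopes, and in general it is Theorem B(i) below. Proposition 4, Lemma 2 and (1) now give
$$\Lambda(\xi)\setminus\{Q\}\subseteq\Lambda(\zeta)\subsetneq\Lambda(\xi).$$
Hence $\zeta=\xi_Q$. ∎

This completes the proof of Higuchi's theorem.

## 4. Arbitrary polygons and the classification

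Choose $\varepsilon_j\in(0,1)$ with $1,\varepsilon_1,\varepsilon_2,\dots$ linearly independent over $\mathbb Q$. Using the coordinate on $A_j$ from Lemma 1, attach to $x\in A_j$ the graph of
$$\lambda_x(t)=(x-\varepsilon_j+d_jt)/h_j\qquad(t\in\mathbb R).$$
We call $t$ the time. These lines form a $\mathbb Z^2$-invariant arrangement that avoids $\mathbb Z^2$. No three are concurrent, and no two meet at an integer time. With $f=f_{w_\xi}$, we have $\lceil\lambda_x(n)\rceil=L(f^nx)$ for $n\in\mathbb Z$.

**Theorem B.** *The map $(a,b)\mapsto z=\lambda_a\cap\lambda_b$ is a bijection from the inversions of $w_\xi$ to the crossings of the arrangement modulo $\mathbb Z^2$. Let $\rho_1,\rho_2$ be the segments that direct the two lines through $z$. The type of $w_\xi\cdot(a\ b)$ is a generic specialization of $w_\xi$ if and only if both of the following hold:*

*(i) the slopes of $\rho_1$ and $\rho_2$ are consecutive;*

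*(ii) whenever $0<\alpha,\beta<1$ and $\beta\rho_2-\alpha\rho_1\in\mathbb Z^2$, the parallelogram $z-[0,\alpha]\rho_1+[0,\beta]\rho_2$ contains a lattice point.*

By Lemma 2, every generic specialization arises in this way. The proof adapts the classical bigon criterion for curves on surfaces (cf. [HS]).

*Proof.* **Step 1: length counts essential crossings.** The *paths* of $v\in S_h$ are the sequences $n\mapsto L(f_v^nx)$, indexed by $x\in\mathbb Z$. Their increments are the periodic binary words of Kraft's classification [Kr]. By that classification, the multiset of paths depends only on the type of $v$.

An *essential crossing* of two paths is an interval $[m,n]$ such that their difference has opposite nonzero signs at $m$ and $n$ and vanishes in between. Increments are $0$ or $1$, so $n-m\ge2$. We claim that
$$\ell(\mathrm{type}(v))=\#\{\text{essential crossings of paths of }v\}/\mathbb Z^2 . \tag{6}$$

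We may assume $v\in{}^JW$, so that $f_v^{-1}$ is increasing on each level. A unique translation moves an essential crossing to one with $n=1$ between the paths of some $x,y\in[1,h]$. Name them so that $L(f_vx)>L(f_vy)$.

For any pair $x,y\in[1,h]$ with this inequality, there is a last time $m<0$ at which the paths differ, because their increments are periodic. The elements $x,y$ are in the same order as $f_v^mx,f_v^my$. So the pair gives an essential crossing exactly when $x<y$, that is, when it is an inversion. Conversely, every inversion $(x,y)$ satisfies $L(f_vx)>L(f_vy)$, since $f_v^{-1}$ is increasing on levels. This proves (6).

**Step 2: bigons.** Suppose the paths are the ceilings, at integer times, of a $\mathbb Z^2$-invariant family of piecewise linear graphs avoiding $\mathbb Z^2$. Suppose also that each graph is invariant under a nonzero lattice translation, and that there are finitely many crossings modulo $\mathbb Z^2$. A *bigon* is the region between two graphs and between two consecutive crossings of them.

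Two ceilings differ exactly when a lattice point lies between the graphs at that time. So essential crossings are the sign changes that lattice points detect, and each contains at least one crossing. If two graphs have a first or last crossing, their mean slopes differ, so the unbounded regions between them contain lattice points. Therefore:

$(*)$ *Modulo $\mathbb Z^2$, crossings and essential crossings are equal in number if and only if every bigon contains a lattice point.*

Straight lines form no bigons. With Step 1, this gives the asserted bijection.

**Step 3: smoothing.** At every point of $z+\mathbb Z^2$, interchange the outgoing branches of the two lines. The resulting curves touch there without crossing, so $\ell(w_\xi)-1$ crossings remain modulo $\mathbb Z^2$.

The ceilings of the new curves are the paths of $v=w_\xi\cdot(a\ b)$. To see this, let $[m,1]$ be the essential crossing given by $(a,b)$. The time of $z$ lies in $(n,n+1)$ for some $m\le n\le0$. Let $t_i$ be the $h$-periodic transposition of $f^ia$ and $f^ib$. Following the new curves for one unit of time gives the permutation $ft_n$, whereas $f_v=ft_0$. For $n<i\le0$, the map $t_i$ preserves levels, and $ft_{i-1}=t_i(ft_i)t_i^{-1}$. So $ft_n$ and $ft_0$ have the same paths.

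Since $v\in\overline{Bw_\xi B}$, its type is $\subset w_\xi$. By (6) and $(*)$, this type is a generic specialization exactly when every bigon of the smoothed arrangement contains a lattice point. This holds for every admissible choice of the $\varepsilon_j$.

**Step 4: listing the bigons.** The smoothed arrangement consists of straight lines and zigzags. The zigzags alternate the steps $\rho_1,\rho_2$ and have their corners in $z+\mathbb Z^2$.

Suppose the slope of some $\rho_j$ lies strictly between those of $\rho_1$ and $\rho_2$. Change $\varepsilon_j$ so that one of its lines passes very close to $z$. This line cuts a tiny triangle off a corner of a zigzag. Since $z\notin\mathbb Z^2$, that bigon contains no lattice point. So (i) is necessary.

Now assume (i). The difference of a zigzag and a straight line is then monotone, so bigons occur only between two zigzags. Let two zigzags cross at $q$. Their next corners are $q+\alpha\rho_1$ and $q+\beta\rho_2$ with $0<\alpha,\beta<1$, and they next cross at $q+\alpha\rho_1+\beta\rho_2$. Both corners lie in $z+\mathbb Z^2$, so the bigon is a lattice translate of a parallelogram in (ii). Conversely, each parallelogram in (ii) is a bigon between zigzags with corners at $z$ and $z+\beta\rho_2-\alpha\rho_1$. ∎

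## 5. The statement for $p$-divisible groups

As in [H1], call $Y$ a *specialization* of $X$ if some $p$-divisible group over a discrete valuation ring of characteristic $p$ has generic fibre $X$ and special fibre $Y$. Here and below, groups are compared over common algebraically closed extension fields.

For a $p$-divisible group $Y$, let $\Delta_Y$ be the spectrum of its universal deformation ring in characteristic $p$. Let $S_w(\Delta_Y)$ be the locus of type $w$.

**Corollary C.** *Let $\xi,w,\zeta$ be as in Theorem A. Let $X$ be the geometric fibre at the generic point of any irreducible component of any $S_w(\Delta_Y)$. Then $X$ is a specialization of $H(\xi)$, its Newton polygon is $\zeta$, and $H(\zeta)$ is a specialization of $X$.*

*Proof.* Choose $n$ such that $p$-divisible groups of height $h$ over algebraically closed fields are determined by their $p^n$-kernels [O2, 1.7]. Let $\mathcal B$ be the algebraic stack over $\mathbb F_p$ of $\mathrm{BT}_n$'s of height $h$ and dimension $d$ (see [L]). Over a perfect ring, $p$-divisible groups are equivalent to Dieudonné modules [L, Theorem D]. So for any type $u$, the locus of type $u$ in $\mathcal B$ is the image of the perfection of $K_u$. It is therefore irreducible, and its closure contains all points of type $\subset u$. Its generic point determines a $p$-divisible group $X_u$, with Newton polygon $\nu(u)$.

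The map $\Delta_Y\to\mathcal B$ is versal [I, 4.8] and hence flat, so generizations lift along it. This has two consequences.

- The fibre at every generic point of $S_u(\Delta_Y)$ is $X_u$.
- If $\mathrm{type}(Y)\subset u$, then $X_u$ occurs as a fibre over $\Delta_Y$. As $\Delta_Y$ is local and noetherian, $Y$ is then a specialization of $X_u$.

Thus $X\cong X_w$, and $X_{w_\xi}\cong H(\xi)$ by (F2). The claims follow from $w_\zeta\subset w\subset w_\xi$ and $\nu(w)=\zeta$. ∎

**The generic point is needed.** Taken literally, Theorem 1.1 of [H1] concerns every specialization $X$ of $H(\xi)$ whose type has length $\ell(w_\xi)-1$. That reading is false.

Let $\xi$ have segments $(4,1)$ and $(3,2)$. Choose a simple reflection $s$ with $w=w_\xi s<w_\xi$. Then $w\in{}^JW$ is a generic specialization of $w_\xi$. By the proof above, the group $X$ with module $M_w$ is a specialization of $H(\xi)$. By (4), $f_w$ has a single cycle. So $X$ and all its specializations are isoclinic of slope $3/7$. The straight polygon is not saturated in $\xi$, since $\xi_Q$ has segments $(3,1),(2,1),(2,1)$.

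For an arbitrary $X$ of type $w$, the valid conclusion is that of Theorem A: $\mathrm{NP}(X)\preceq\zeta$, and $H(\zeta)[p]$ is a specialization of $X[p]$.
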